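\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{Small hitting sets in $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph $G$ is called a hitting set if it meets every maximum stable set of $G$, and $\eta(G)$ denotes the least size of a hitting set. A class of graphs is called polynomially $\eta$-bounded if $\eta$ is bounded on it by a polynomial in the clique number. We prove that there is a constant $d$ such that $\eta(G)\leq\omega(G)^d$ for every $P_5$-free graph $G$. This answers a question of Hajebi, Li and Spirkl.
\end{abstract}

\section{Introduction}

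Throughout, graphs are finite and non-null, and have no loops or parallel edges. We write $P_k$ and $C_k$ for the path and the cycle with $k$ vertices. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. The clique number, stability number and chromatic number of $G$ are $\omega(G)$, $\alpha(G)$ and $\chi(G)$. If $X\subseteq V(G)$, then $G[X]$ is the subgraph induced on $X$, and $\omega(X)$ stands for $\omega(G[X])$, with $\omega(\emptyset)=0$. A stable set is {\em maximum} if it has $\alpha(G)$ vertices. \\

A {\em hitting set} of $G$ is a set of vertices that meets every maximum stable set, and $\eta(G)$ is the least size of a hitting set. The study of this parameter goes back to a question of Bollob\'as, Erd\H{o}s and Tuza; see \cite{Alon}. Hajebi, Li and Spirkl \cite{HLS} call a class {\em $\eta$-bounded} if there is a function $f$ with $\eta(G)\leq f(\omega(G))$ for all its members, and {\em polynomially $\eta$-bounded} if $f$ can be taken to be a polynomial. Their main theorem is that $P_5$-free graphs are $\eta$-bounded, with a function that is not polynomial. They obtained polynomial bounds when a proper induced subgraph of $P_5$ or an induced matching is excluded (the latter bound was improved in \cite{ALXZ}), and they asked whether $P_5$-free graphs are polynomially $\eta$-bounded. We show that they are. To our knowledge no polynomial bound was known before.

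Part of the interest of the question, pointed out in \cite{HLS}, is that it strengthens the Erd\H{o}s-Hajnal conjecture for $P_5$:

\begin{lemma}\label{EH}
If $\eta(H)\leq\omega(H)^d$ for every induced subgraph $H$ of $G$, then $|V(G)|\leq\alpha(G)\omega(G)^d$.
\end{lemma}

\begin{proof}
Deleting a hitting set lowers the stability number. After at most $\alpha(G)$ such deletions no vertex is left.
\end{proof}

The same Ramsey-type connection limits how small the exponent can be.

\begin{lemma}\label{LOWER}
For every $\varepsilon>0$ there is a $P_5$-free graph $G$ with $\eta(G)>\omega(G)^{2-\varepsilon}$.
\end{lemma}

\begin{proof}
By \cite{Kim}, for large $n$ there is an $n$-vertex triangle-free graph $H$ with $\alpha(H)=O(\sqrt{n\log n})$. Its complement $G$ is $P_5$-free, and the maximum stable sets of $G$ are the edges of $H$. So $\eta(G)=n-\omega(G)$, which suffices when $n$ is large.
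\end{proof}

The Erd\H{o}s-Hajnal conjecture for $P_5$ was proved by Nguyen, Scott and Seymour \cite{NSS}. Nguyen then showed that the conclusion of Lemma~\ref{EH} holds for $P_5$-free graphs \cite{N1}, and that they are polynomially $\chi$-bounded \cite{N2}. We use this once, in the following form.

\begin{theorem}\label{NGUYEN}
(from \cite{N1,N2}) There is an integer $c\geq2$ such that $|V(G)|\leq\alpha(G)\omega(G)^c$ for every $P_5$-free graph $G$.
\end{theorem}

A bound on $\chi$ does not by itself give a bound on $\eta$, and a further argument is needed. Ours starts from the proof of Chudnovsky and Sivaraman \cite{CS} that $(P_5,C_5)$-free graphs are $2$-divisible. They observe that two non-adjacent neighbors of a vertex have nested neighborhoods among its non-neighbors, and they lower the clique number by choosing a vertex whose neighborhood is largest. In the second part of \cite{CS}, a homogeneous set is treated as a single weighted vertex. We divide a maximum stable set among pairwise anticomplete connected sets, and treat each of these as a weighted vertex. Neighborhoods in this quotient are nested or disjoint, even when $C_5$ is allowed. Choosing largest neighborhoods then leads to a short list of induced subgraphs with smaller clique number, such that every maximum stable set of $G$ restricts to a maximum stable set of one of them.

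Three other ideas are borrowed. Separating two anticomplete connected sets by vertices that are complete to one of them, as in Lemma~\ref{PAIR}, is used in \cite{SSS,N2}. We use random samples as $\varepsilon$-nets \cite{HW}, a tool that was applied to hitting sets in \cite{ALXZ}. We also encode stable sets by small subsets, in the manner of Kleitman and Winston \cite{KW}. \\

Here is the remaining terminology. A non-empty set $D\subseteq V(G)$ is {\em connected} if $G[D]$ is. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. Two edges are anticomplete if their vertex sets are. A vertex $u$ {\em touches} $D$ if $u\notin D$ and $u$ has a neighbor in $D$, and $u$ is {\em mixed} on $D$ if it touches $D$ and is not complete to $D$. A stable set $I$ is {\em free} on $D$ if no vertex of $I$ touches $D$. The {\em width} of $Z\subseteq V(G)$ is the largest number of pairwise anticomplete edges that each have exactly one end in $Z$. So in a family of pairwise anticomplete connected sets, the number of members meeting both $Z$ and $V(G)\setminus Z$ is at most the width of $Z$. \\

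Section~2 develops the weighted quotient. In Section~3 we assign a level to each maximum stable set, and show that the sets of bounded level look, in the quotient, like members of a short list. Section~4 finds the subgraphs with smaller clique number, and Section~5 completes the induction.

\section{Nested neighborhoods in $P_5$-free graphs}

Three simple lemmas will be needed repeatedly.

\begin{lemma}\label{EXCHANGE}
Let $I$ be a maximum stable set of a graph $G$.
\begin{enumerate}[(a)]
\item If $A$ is a stable set disjoint from $I$, then at least $|A|$ vertices of $I$ have a neighbor in $A$.
\item If $I$ is free on a non-empty set $D$, then $I\cap D$ is a maximum stable set of $G[D]$. In particular, every hitting set of $G[D]$ meets $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise we get a larger stable set: in (a) by replacing the neighbors of $A$ in $I$ with $A$, and in (b) by replacing $I\cap D$ with a maximum stable set of $G[D]$.
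\end{proof}

\begin{lemma}\label{BASIC}
Let $G$ be $P_5$-free.
\begin{enumerate}[(a)]
\item Let $D$ be connected, and let $u,u'$ touch $D$. Then there are no $x,x'\notin D$, both anticomplete to $D$, such that $ux$ and $u'x'$ are anticomplete edges.
\item No vertex is mixed on both of two anticomplete connected sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a shortest path from $u$ to $u'$ with interior in $D$. Adding $x$ and $x'$ gives an induced path with at least five vertices. For (b), if $u$ is mixed on a connected set, then that set contains an edge with exactly one end adjacent to $u$. Two anticomplete such edges form a $P_5$ with $u$.
\end{proof}

\begin{lemma}\label{PAIR}
Let $G$ be connected and $P_5$-free, and let $C_1,C_2$ be anticomplete connected sets. Then there are anticomplete connected sets $D_1\supseteq C_1$ and $D_2\supseteq C_2$ with the following property. If $S$ is the set of vertices that touch $D_1$ or $D_2$, then $S$ is non-empty and has width at most two, and every vertex of $S$ touches both sets and is complete to at least one of them.
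\end{lemma}

\begin{proof}
Choose $D_1\cup D_2$ maximal. Then every vertex of $S$ touches both sets, and is complete to one of them by Lemma~\ref{BASIC}(b). Since $G$ is connected, $S\neq\emptyset$. Every vertex not in $S$ is outside of, and anticomplete to, at least one of $D_1,D_2$. So among three pairwise anticomplete edges with exactly one end in $S$, two would contradict Lemma~\ref{BASIC}(a).
\end{proof}

For the rest of this section, $G$ is $P_5$-free, $\alpha=\alpha(G)$, and $J$ is a maximum stable set. Let $1\leq g\leq\alpha$. Consider a family of pairwise anticomplete connected sets, called {\em pieces}, such that every piece meets $J$ and every vertex of $J$ is in a piece. The {\em weight} of a piece $D$ is $w(D)=|D\cap J|$, and the weight $w(\B)$ of a set $\B$ of pieces is the sum of the weights of its members. A vertex in no piece is {\em outer}. For an outer vertex $u$, let $\Gamma(u)$ be the set of pieces that $u$ touches. The family is a {\em $g$-frame for $J$} if
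\begin{itemize}
\item $w(D)\leq\alpha/g$ for every piece $D$, and
\item $w(\Gamma(u))>\alpha/g$ for every outer vertex $u$.
\end{itemize}
Note that $|\Gamma(u)|\geq2$ for every outer vertex $u$ of a frame.

A $g$-frame for $J$ always exists. Indeed, the one-vertex subsets of $J$ satisfy the first condition. Among the families that satisfy it, take one with maximal union. Every outer vertex $u$ has a neighbor in $J$. If $w(\Gamma(u))\leq\alpha/g$, we could merge $u$ and the members of $\Gamma(u)$ into a single piece, contrary to maximality.

An edge $uv$ is {\em crossing} if $u$ is outer, and either $v$ is not outer or $\Gamma(v)\neq\Gamma(u)$.

\begin{lemma}\label{FRAME}
The following hold in every $g$-frame.
\begin{enumerate}[(a)]
\item If $u,u'$ are non-adjacent outer vertices, then $\Gamma(u),\Gamma(u')$ are disjoint, or one includes the other.
\item Every piece has width at most one.
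\item Every set of pairwise anticomplete crossing edges has at most $3g$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, take $D\in\Gamma(u)\cap\Gamma(u')$, a neighbor $x$ of $u$ in a piece of $\Gamma(u)\setminus\Gamma(u')$, and a neighbor $x'$ of $u'$ in a piece of $\Gamma(u')\setminus\Gamma(u)$. This contradicts Lemma~\ref{BASIC}(a).

For (b), let $u_1v_1,u_2v_2$ be anticomplete edges, where $v_1,v_2$ are in a piece $D$ and $u_1,u_2$ are not. Then $u_1,u_2$ are outer and mixed on $D$. By (a) they touch a common piece $C\neq D$, and by Lemma~\ref{BASIC}(b) they are complete to it. Now $v_1-u_1-x-u_2-v_2$ is a $P_5$ for any $x\in C$, a contradiction.

For (c), suppose that there are more than $3g$ such edges $u_iv_i$, with $u_i$ outer. The weights of the sets $\Gamma(u_i)$ add up to more than $3\alpha$, so some piece $D$ is touched by four of the $u_i$. By (b), at most one of the four corresponding vertices $v_i$ is in $D$. By Lemma~\ref{BASIC}(a), at most one is outside $D$ and anticomplete to $D$. So we may assume that $u_1,v_1,u_2,v_2$ all touch $D$, and in particular they are all outer.

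For $i=1,2$, let $C_i$ be a piece touched by exactly one of $u_i,v_i$. Call that vertex $t_i$, and call the other $s_i$. By Lemma~\ref{BASIC}(a), if $\{i,j\}=\{1,2\}$ and $t_j$ touches $C_i$, then so does $s_j$. By (a) and symmetry we may assume that $\Gamma(t_1)\subseteq\Gamma(t_2)$. Then $t_2$ touches $C_1$, and hence so does $s_2$. Since $s_1$ does not touch $C_1$, (a) gives $\Gamma(s_1)\subseteq\Gamma(s_2)$. Therefore $s_1$ does not touch $C_2$, and hence neither does $t_1$. In particular $C_1\neq C_2$. If $x\in C_2$ is a neighbor of $t_2$, then the edges $t_1s_1,t_2x$ and the set $C_1$ contradict Lemma~\ref{BASIC}(a).
\end{proof}

Fix a $g$-frame for $J$, and let $I$ be any maximum stable set. A {\em shadow} of $I$ is a pair $(\Gamma,\Lambda)$, where $\Gamma$ is maximal under inclusion among the sets $\Gamma(u)$ with $u\in I$ outer, and $\Lambda$ is the set of pieces in $\Gamma$ that are disjoint from $I$.

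\begin{lemma}\label{SHADOW}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item $I$ has fewer than $g$ shadows, and each satisfies $|\Gamma\setminus\Lambda|\leq1$. Every piece disjoint from $I$ belongs to $\Lambda$ for some shadow $(\Gamma,\Lambda)$. Among the pieces that meet $I$, there are fewer than $g$ on which $I$ is not free.
\item Let $(\Gamma,\Lambda)$ be a shadow of $I$, and let $0<e\leq w(\Lambda)$. Then there is $\Gamma^-\subseteq\Gamma$ with $w(\Gamma^-)>\alpha/g$ and $w(\Lambda\setminus\Gamma^-)<e$, such that at least $e$ outer vertices $u\in I$ satisfy $\Gamma^-\subseteq\Gamma(u)\subseteq\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{FRAME}(a) the sets $\Gamma$ of different shadows are disjoint. Each has weight more than $\alpha/g$, so there are fewer than $g$ of them. If $\Gamma=\Gamma(z)$ with $z\in I$, then $z$ is complete to all but at most one piece of $\Gamma$, and the pieces to which $z$ is complete are disjoint from $I$. So $|\Gamma\setminus\Lambda|\leq1$. A piece disjoint from $I$ is touched by a vertex of $I$, since $I$ is maximal. A piece that meets $I$ and is touched by a vertex of $I$ lies in $\Gamma\setminus\Lambda$ for some shadow. This proves (a).

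For (b), let $\Gamma=\Gamma(z)$ with $z\in I$, and let $U$ be the set of outer vertices $u\in I$ with $\Gamma(u)\subseteq\Gamma$. Suppose that $\Gamma(u)\cap\Gamma(u')=\emptyset$ for some $u,u'\in U$. Each of these two sets contains a piece to which $z$ is complete. Choosing neighbors $x$ of $u$ and $x'$ of $u'$ in those pieces, we get a $P_5$, namely $u-x-z-x'-u'$. So by Lemma~\ref{FRAME}(a) we can list $U$ as $u_1,u_2,\ldots$ with $\Gamma(u_1)\supseteq\Gamma(u_2)\supseteq\cdots$.

Every vertex of $I$ with a neighbor in a piece of $\Lambda$ belongs to $U$. Applying Lemma~\ref{EXCHANGE}(a) to the vertices of $J$ in these pieces gives $|U|\geq w(\Lambda)\geq\lceil e\rceil$. Let $\Gamma^-=\Gamma(u_{\lceil e\rceil})$. The only vertices of $I$ that can have a neighbor in a piece of $\Lambda\setminus\Gamma^-$ are $u_1,\ldots,u_{\lceil e\rceil-1}$. So $w(\Lambda\setminus\Gamma^-)<e$, again by Lemma~\ref{EXCHANGE}(a). This proves (b).
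\end{proof}

\section{Stable sets of bounded level have few shadows}

Let $c$ be as in Theorem~\ref{NGUYEN}, and put $b=40c$ and $k_0=2^{10}$. In this section and the next, $G$ is a connected $P_5$-free graph, $\omega=\omega(G)$, $\alpha=\alpha(G)$, and
$$\alpha\geq(k_0\omega)^{20b}.$$
The last assumption only serves to ensure that the frames we use exist.

Let $k>k_0$ be a power of two. A maximum stable set is {\em $k$-light} if it has a $k^b$-frame in which the pieces with clique number at most $\omega/k$ have total weight at least $\alpha/k^{10}$. This is possible only if $k\leq\omega$. The {\em level} of a maximum stable set is the largest $k$ for which it is $k$-light, or $k_0$ if there is no such $k$.

\begin{lemma}\label{LEVEL}
Let $I$ be a maximum stable set of level at most $h$, and let $n\geq2h$ be a real number. If $Z$ has width at most $3h$ and $\omega(Z)\leq\omega/n$, then $|I\cap Z|<\alpha/n^8$.
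\end{lemma}

\begin{proof}
We may assume that $Z\neq\emptyset$, and so $n\leq\omega$. Let $k$ be the power of two with $n/2<k\leq n$, and take a $k^b$-frame for $I$. Since $k>h$, the set $I$ is not $k$-light, so the pieces included in $Z$ have total weight less than $\alpha/k^{10}$. At most $3h$ other pieces meet $Z$. As $n\geq2k_0=2^{11}$, we get
$$|I\cap Z|<\frac{\alpha}{k^{10}}+\frac{3h\alpha}{k^b}\leq\frac{2\alpha}{k^{10}}\leq\frac{2^{11}\alpha}{n^{10}}\leq\frac{\alpha}{n^8}. \qedhere$$
\end{proof}

For the remainder of the section, fix a $g$-frame for some maximum stable set, and an integer $h\geq\max(g,k_0)$. A shadow in this frame is {\em admissible} if it is a shadow of a maximum stable set of level at most $h$. We first show that admissible shadows cannot be both numerous and far from nested.

\begin{lemma}\label{ANTICHAIN}
Let $(\Gamma_i,\Lambda_i)$, for $1\leq i\leq m$, be admissible shadows, where $m\geq4h^2$. If $e>0$ and $w(\Lambda_i\setminus\Gamma_j)\geq e$ for all distinct $i,j$, then $e<\alpha/m^4$.
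\end{lemma}

\begin{proof}
Let $(\Gamma_i,\Lambda_i)$ be a shadow of $I_i$, where $I_i$ has level at most $h$. Let $\Gamma_i^-$ be given by Lemma~\ref{SHADOW}(b), and let $Z_i$ be the set of all outer vertices $u$ with $\Gamma_i^-\subseteq\Gamma(u)\subseteq\Gamma_i$. Then $|I_i\cap Z_i|\geq e$. Every edge with exactly one end in $Z_i$ is crossing, so $Z_i$ has width at most $3h$ by Lemma~\ref{FRAME}(c).

Since $w(\Gamma_i^-)>\alpha/h$, some piece belongs to $\Gamma_i^-$ for at least $m/h\geq\sqrt m$ values of $i$. Let $i,j$ be two of these values, and let $u\in Z_i$ and $u'\in Z_j$. Because $w(\Lambda_i\setminus\Gamma_i^-)<e\leq w(\Lambda_i\setminus\Gamma_j)$, some piece of $\Gamma_i^-$ is not in $\Gamma_j$. Hence $\Gamma(u)\not\subseteq\Gamma(u')$, and likewise $\Gamma(u')\not\subseteq\Gamma(u)$. The two sets intersect, so $u,u'$ are adjacent by Lemma~\ref{FRAME}(a).

Thus at least $\sqrt m$ of the sets $Z_i$ are pairwise complete, and one of them has clique number at most $\omega/\sqrt m$. The result follows from Lemma~\ref{LEVEL} with $n=\sqrt m$.
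\end{proof}

The next proof repeatedly chooses a largest neighborhood.

\begin{lemma}\label{GREEDY}
Let $\B$ be a set of pieces, and let $\mathcal S$ be a set of admissible shadows such that $w(\Lambda\cap\B)\leq\alpha/h^8$ for all $(\Gamma,\Lambda)\in\mathcal S$. Then the union of the sets $\Lambda\cap\B$, over all $(\Gamma,\Lambda)\in\mathcal S$, has weight at most $2\alpha/h^4$.
\end{lemma}

\begin{proof}
Choose $(\Gamma_1,\Lambda_1),(\Gamma_2,\Lambda_2),\ldots$ from $\mathcal S$ in turn, each time maximizing the weight $e_i$ of
$$E_i=(\Lambda_i\cap\B)\setminus(\Lambda_1\cup\cdots\cup\Lambda_{i-1}),$$
for as long as this weight is positive. Then $\alpha/h^8\geq e_1\geq e_2\geq\cdots$, the sets $E_i$ are pairwise disjoint, and the weight to be bounded is $\sum e_i$. \\

(1) If $i<j$, then $w(E_i\setminus\Lambda_j)\geq e_j$. \\

At step $i$ we could have chosen $(\Gamma_j,\Lambda_j)$, and it would have contributed both $E_j$ and $E_i\cap\Lambda_j$. So $e_j+w(E_i\cap\Lambda_j)\leq e_i$. This proves (1). \\

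(2) If $n\geq12h^2$ and $e_n$ is defined, then $e_n<81\alpha/n^4$. \\

Form a graph on $\{1,\ldots,n\}$ by joining distinct $i,j$ whenever $\Gamma_i\setminus\Lambda_i$ meets $E_j$. Since $|\Gamma_i\setminus\Lambda_i|\leq1$, this graph has at most $n$ edges. By Tur\'an's theorem it has a stable set of size $m\geq n/3\geq4h^2$. If $i<j$ belong to that set, then $E_j\subseteq\Lambda_j\setminus\Gamma_i$ and $E_i\setminus\Lambda_j\subseteq\Lambda_i\setminus\Gamma_j$. By (1), both of these sets have weight at least $e_n$. Now Lemma~\ref{ANTICHAIN} gives $e_n<\alpha/m^4$. This proves (2). \\

The first $h^4$ terms of $\sum e_i$ add up to at most $\alpha/h^4$. By (2) the others add up to at most $27\alpha/h^{12}\leq\alpha/h^4$. The lemma follows.
\end{proof}

\begin{theorem}\label{ENVELOPE}
There is a list of fewer than $h^{19}$ sets of pieces such that, for every admissible shadow $(\Gamma,\Lambda)$, some set $E$ on the list satisfies $\Lambda\subseteq E$ and $w(E\setminus\Lambda)\leq\alpha/h^3$.
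\end{theorem}

\begin{proof}
Put $\delta=\alpha/h^8$. Choose a maximal set of admissible shadows, called {\em centers}, such that $w(\Lambda\triangle\Lambda')>\delta$ for every two of them. \\

(1) There are fewer than $h^{19}$ centers. \\

Sort the centers into classes according to two data. The first is the value of $\lfloor2w(\Lambda)/\delta\rfloor$. The second is the piece in $\Gamma\setminus\Lambda$, if there is one and its weight is at least $\delta/8$; otherwise it is ``none''. There are at most $3h^8\cdot9h^8$ classes.

Let $(\Gamma,\Lambda),(\Gamma',\Lambda')$ be distinct centers in one class. Their first data agree, so $w(\Lambda\setminus\Lambda')>\delta/4$. Their second data agree, so a piece in $\Gamma'\setminus\Lambda'$ either is not in $\Lambda$ or has weight less than $\delta/8$. Hence $w(\Lambda\setminus\Gamma')\geq\delta/8$. If the class had at least $4h^2$ members, Lemma~\ref{ANTICHAIN} would give $\delta/8<\delta/256$. So there are at most $108h^{18}<h^{19}$ centers. This proves (1). \\

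For a center $(\Gamma_0,\Lambda_0)$, let $\mathcal S$ be the set of admissible shadows $(\Gamma,\Lambda)$ with $w(\Lambda\triangle\Lambda_0)\leq\delta$, and put on the list the union $E$ of their sets $\Lambda$. By Lemma~\ref{GREEDY}, with $\B$ the set of pieces not in $\Lambda_0$, we have $w(E\setminus\Lambda_0)\leq2\alpha/h^4$. So $w(E\setminus\Lambda)\leq2\alpha/h^4+\delta\leq\alpha/h^3$ for every $(\Gamma,\Lambda)\in\mathcal S$. By maximality, every admissible shadow lies in $\mathcal S$ for some center, and the proof is complete.
\end{proof}

\section{Reducing the clique number}

The assumptions made at the start of Section~3 remain in force. Our first result deals with all the stable sets of one level at a cost that is polynomial in that level.

\begin{theorem}\label{COVER}
Let $k$ be a power of two with $k_0\leq k\leq k_0\omega$, and let $\omega'>0$. Let $\F$ be a family of maximum stable sets of level $k$. Suppose that each of them has a $k^b$-frame in which the pieces with clique number at most $\omega'$ have total weight at least $\alpha/k^{10}$. Then there are at most $k^{16b}$ non-empty sets of vertices, each with clique number at most $\omega'$, such that every member of $\F$ is free on one of them.
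\end{theorem}

\begin{proof}
Put $g=k^b$ and $m=k^{30c}$, so that $m/g=k^{-10c}\leq k^{-20}$. For each $J\in\F$ fix three frames: a $g$-frame as in the hypothesis, a $g^3$-frame, and a $g^{20}$-frame. We call their pieces {\em coarse}, {\em fine} and {\em tiny}, respectively.

A fine piece of $J$ is {\em good} if it is included in a coarse piece of $J$ with clique number at most $\omega'$. A fine piece that is not included in any coarse piece contains a crossing edge of the coarse frame. By Lemma~\ref{FRAME}(c) there are at most $3g$ such fine pieces. So the good pieces of $J$ have total weight at least $\alpha/k^{10}-3\alpha/g^2$.

Say that $I\in\F$ is {\em close} to $J$ if the good pieces of $J$ that meet $I$ have total weight at least $\alpha/g$. \\

(1) For each $J\in\F$ there is a set $\mathcal N$ of at most $g^7$ good pieces of $J$ such that every $I\in\F$ close to $J$ meets at least $g$ members of $\mathcal N$. \\

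Apply Theorem~\ref{ENVELOPE} to the fine frame of $J$, with $h=g^3$. There are at most $g^{57g^3}$ unions of fewer than $g^3$ sets from the resulting list. Call such a union $U$ {\em small} if the good pieces not in $U$ have total weight at least $\alpha/(2g)$. For each small $U$, choose $g$ pairwise disjoint sets of good pieces not in $U$, each of weight at least $\alpha/g^3$. This can be done greedily, using weight less than $2\alpha/g^3$ for each set.

Pick $g^7$ vertices of $J$ independently and uniformly at random, and let $\mathcal N$ consist of the good pieces that contain a picked vertex. Each chosen set is disjoint from $\mathcal N$ with probability at most $\exp(-g^4)$, and $g^{57g^3+1}<\exp(g^4)$. So we can fix $\mathcal N$ to contain at least $g$ pieces outside every small $U$.

Now let $I\in\F$ be close to $J$. It has fewer than $g^3$ shadows in the fine frame, all admissible. For each take the set $E$ given by Theorem~\ref{ENVELOPE}, and let $U$ be the union of these sets. By Lemma~\ref{SHADOW}(a), every fine piece not in $U$ meets $I$. The pieces in $U$ that meet $I$ have total weight at most $g^3\cdot\alpha/g^9$, so $U$ is small. This proves (1). \\

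(2) For each $J\in\F$ there are at most $g^{15}$ non-empty sets, each with clique number at most $\omega'$, such that every $I\in\F$ close to $J$ is free on one of them. \\

Let $\mathcal N$ be as in (1). First take all coarse pieces that include a member of $\mathcal N$. Next, for every two members $C_1,C_2$ of $\mathcal N$ included in the same coarse piece $D$, let $D_1,D_2$ be given by Lemma~\ref{PAIR}. By Lemma~\ref{FRAME}(b), one of $D_1,D_2$ is included in $D$; take that one. We have taken at most $g^7+g^{14}$ sets, all with clique number at most $\omega'$.

Let $I\in\F$ be close to $J$. If $I$ meets two members $C_1,C_2$ of $\mathcal N$ in the same coarse piece, then no vertex of $I$ is complete to $D_1$ or to $D_2$, and so $I$ is free on both. Otherwise, by (1), $I$ meets at least $g$ of the coarse pieces that we took, and it is free on one of them by Lemma~\ref{SHADOW}(a). This proves (2). \\

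Suppose that there is no sequence $J_1,\ldots,J_m$ in $\F$ in which no term is close to an earlier term. Take a longest sequence with this property. It has fewer than $m\leq g$ terms, and every member of $\F$ is close to one of them, so the theorem follows from (2). We therefore assume that $J_1,\ldots,J_m$ is such a sequence, and find a clique with more than $\omega$ vertices.

Let $A_s$ be the set of vertices $x\in J_s$ such that
\begin{itemize}
\item the fine piece of $J_s$ containing $x$ is good, and is disjoint from $J_t$ for all $t>s$, and
\item the tiny piece of $J_s$ containing $x$ has clique number more than $\omega/k^{20}$.
\end{itemize}
The sets $A_s$ are pairwise disjoint; let $A$ be their union. Since $g^{20}=(k^{20})^b$ and $J_s$ is not $k^{20}$-light,
$$|A_s|\geq\frac{\alpha}{k^{10}}-\frac{3\alpha}{g^2}-\frac{m\alpha}{g}-\frac{\alpha}{k^{200}}\geq\frac{\alpha}{2k^{10}}.$$
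For $s<t$, every edge between $A_s$ and $A_t$ is crossing in the fine frame of $J_s$. So at most $3g^3$ such edges are pairwise anticomplete.

Put $n=g^8$ and $N=mn\leq g^9$. From each $A_s$ pick $n$ vertices uniformly at random, all choices being independent, and call the picked vertices $x_1,\ldots,x_N$. \\

(3) With probability more than $1/2$, every stable subset of $\{x_1,\ldots,x_N\}$ has at most $4k^{10}n$ vertices. \\

For $F\subseteq\{1,\ldots,N\}$, let $X_F=\{x_i:i\in F\}$. Let $S_F$ be the set of all $v\in A$ such that $v$ has no neighbor in $X_F$, while every neighbor of $v$ in $A$ has a neighbor in $X_F$. Then $S_F$ is stable, so $|S_F|\leq\alpha$.

Let $Y$ be a stable set of picked vertices. Choose $F$ minimal such that $X_F\subseteq Y$ and $X_F$ has the same neighbors in $A$ as $Y$ has. Then $Y\subseteq S_F$. By minimality, each vertex of $X_F$ has a neighbor in $A$ that is adjacent to no other vertex of $X_F$. For fixed $s,t$, the resulting edges from $X_F\cap A_t$ to $A_s$ are pairwise anticomplete. Hence $|F|\leq3m^2g^3\leq3g^5$.

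Fix $F$ with $|F|\leq3g^5$, and condition on the vertices $x_i$ with $i\in F$. The number of $j\notin F$ with $x_j\in S_F$ is a sum of at most $N$ independent indicator variables, with mean at most
$$\sum_s n\,\frac{|S_F\cap A_s|}{|A_s|}\leq2k^{10}n.$$
By Hoeffding's inequality \cite{Hoe}, it exceeds its mean by $n$ or more with probability at most $\exp(-2n^2/N)\leq\exp(-2g^7)$. There are at most $(N+1)^{3g^5}\leq\exp(g^7)$ choices of $F$. So with probability more than $1/2$, each of these sets $S_F$ contains at most $2k^{10}n+n+3g^5\leq4k^{10}n$ picked vertices. This proves (3). \\

If $x_i$ was picked from $A_s$, let $H_i$ be the tiny piece of $J_s$ containing it. Let $Q_i$ be a maximum clique of $G[H_i]$, fixed in advance for each tiny piece. Thus $|Q_i|>\omega/k^{20}$. A vertex is {\em pure} to a set if it is outside the set and is complete or anticomplete to it. Let $Q_i'$ be the set of vertices of $Q_i$ that are pure to $H_j$ for all $j\neq i$. \\

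(4) With probability more than $1/2$, $x_i$ is pure to $H_j$ for all distinct $i,j$, and $|Q_i'|\geq|Q_i|/2$ for all $i$. \\

By Lemma~\ref{BASIC}(b), any vertex is pure to all but at most one of the pieces of a frame. So a given vertex fails to be pure to $H_j$ with probability at most $p=2k^{10}/g^{20}$. For $i\neq j$, the piece $H_j$ is independent of $x_i$ and $Q_i$. The first assertion therefore fails with probability at most $N^2p$. By Markov's inequality, the second fails with probability at most $N\cdot2Np$. Since $3N^2p\leq6k^{10}/g^2<1/2$, this proves (4). \\

Fix an outcome as in (3) and (4). The vertices $x_1,\ldots,x_N$ are distinct by (4). By (3) and Theorem~\ref{NGUYEN}, they include a clique of size at least $(m/(4k^{10}))^{1/c}\geq2k^{20}$.

Let $x_i,x_j$ be two vertices of this clique, and let $u\in Q_i'$ and $u'\in Q_j'$. Since $x_i$ is pure to $H_j$ and adjacent to $x_j$, it is adjacent to $u'$. Since $u'$ is pure to $H_i$ and adjacent to $x_i$, it is adjacent to $u$. Thus at least $2k^{20}$ of the cliques $Q_i'$ are pairwise complete. Each has more than $\omega/(2k^{20})$ vertices, a contradiction. The theorem follows.
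\end{proof}

Theorem~\ref{COVER} is of no use for induction when $\omega'$ is very close to $\omega$, because we can then afford only one subgraph. The next theorem covers that case. Put $\kappa=k_0^{-3b}$.

\begin{theorem}\label{HUGE}
Suppose that some maximum stable set has a $k_0^b$-frame in which the pieces with clique number more than $(1-\kappa)\omega$ have total weight at least $\alpha/2$. Then there are an integer $t$ with $1\leq t<\kappa\omega$ and a set $D$ with $\omega(D)=\omega-t$, such that every maximum stable set that is not free on $D$ has level more than $(\omega/t)^{1/(3b)}$.
\end{theorem}

\begin{proof}
Fix such a frame, and call a piece {\em large} if its clique number is more than $(1-\kappa)\omega$. For a large piece $C$, let $\ell(C)$ be the least level of a maximum stable set disjoint from $C$, or $\infty$ if there is no such set. Call $C$ {\em safe} if $\ell(C)=\infty$ or $w(C)\geq\alpha/\ell(C)^{9b}$. \\

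(1) There are distinct large pieces $C_1,C_2$ such that either
\begin{itemize}
\item both are safe, or
\item $\ell(C_1)=\ell(C_2)=k$ for some finite $k$, and some maximum stable set of level $k$ has at least $\alpha/k^{9b}$ vertices that touch both $C_1$ and $C_2$.
\end{itemize}

We may assume that at most one large piece is safe. The other large pieces then have total weight more than $\alpha/4$. The sum of $1/k$ over all powers of two $k\geq k_0$ is less than $1/4$. So there is $k$ such that the set $\B$ of unsafe large pieces with $\ell(C)=k$ has weight more than $\alpha/k$.

Put $h=k^b$. By Lemma~\ref{SHADOW}(a), every piece of $\B$ lies in $\Lambda$ for a shadow $(\Gamma,\Lambda)$ of some maximum stable set of level $k$. Since $w(\B)>2\alpha/h^4$, Lemma~\ref{GREEDY} shows that one of these shadows has $w(\Lambda\cap\B)>\alpha/h^8$. Apply Lemma~\ref{SHADOW}(b) to it with $e=\alpha/(2h^8)$. Then $w(\Gamma^-\cap\B)>e\geq\alpha/h^9$. Each piece of $\B$ has weight less than $\alpha/h^9$, so $\Gamma^-\cap\B$ contains two pieces $C_1,C_2$. At least $e$ vertices of the stable set touch both of them. This proves (1). \\

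Let $D_1,D_2,S$ be given by Lemma~\ref{PAIR} for $C_1,C_2$. Let $D$ be one of $D_1,D_2$ with the smaller clique number, and let $t=\omega-\omega(D)$. Then $t<\kappa\omega$, because $C_1,C_2$ are large. The set $S$ is non-empty, and each of its vertices is complete to $D_1$ or to $D_2$. Hence $t\geq1$ and $\omega(S)\leq2t$. \\

(2) If $I$ is a maximum stable set of level $k$ and $|I\cap S|\geq\alpha/k^{9b}$, then $k^{3b}>\omega/t$. \\

The set $S$ has width at most two. By Lemma~\ref{LEVEL} with $h=k$ and $n=k^{2b}$, we have $\omega(S)>\omega/k^{2b}$. So $t>\omega/(2k^{2b})\geq\omega/k^{3b}$. This proves (2). \\

Let $I$ be a maximum stable set that is not free on $D$, and let $k'$ be its level. Then $I$ has a vertex in $S$. That vertex is complete to $D_i$ for some $i$, so $I\cap D_i=\emptyset$, and therefore $k'\geq\ell(C_i)$.

Suppose that the first outcome of (1) holds. Every vertex of $I$ with a neighbor in $C_i$ belongs to $S$. By Lemma~\ref{EXCHANGE}(a),
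$$|I\cap S|\geq w(C_i)\geq\alpha/\ell(C_i)^{9b}\geq\alpha/(k')^{9b},$$
and (2) gives $(k')^{3b}>\omega/t$.

Suppose that the second outcome holds. Every vertex that touches both $C_1$ and $C_2$ belongs to $S$. Applying (2) to the stable set provided by (1) gives $k^{3b}>\omega/t$. Since $k'\geq\ell(C_i)=k$, the proof is complete.
\end{proof}

\section{$P_5$-free graphs are polynomially $\eta$-bounded}

It remains to add up the costs. Recall that $b=40c$, $k_0=2^{10}$ and $\kappa=k_0^{-3b}$. We have made no attempt to keep the exponent small.

\begin{theorem}\label{MAIN}
Let $d=\kappa^{-2}$. Then $\eta(G)\leq\omega(G)^d$ for every $P_5$-free graph $G$.
\end{theorem}

\begin{proof}
We use induction on $\omega=\omega(G)$; the case $\omega=1$ is clear. A hitting set of a component of $G$ is a hitting set of $G$, so we may assume that $G$ is connected and $\omega\geq2$. \\

(1) We may assume that $\alpha(G)\geq(k_0\omega)^{20b}$. \\

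Form $G'$ by substituting a stable set of size $(k_0\omega)^{20b}$ for every vertex of $G$. Then $G'$ is connected and has clique number $\omega$. It is $P_5$-free, since no two vertices of $P_5$ have the same neighbors. Every maximum stable set of $G$ becomes a maximum stable set of $G'$. So a hitting set of $G'$ projects to a hitting set of $G$, and $\eta(G)\leq\eta(G')$. This proves (1). \\

The results of Sections~3 and~4 now apply to $G$. \\

(2) For every real $x\geq k_0$, some set of at most $2x^{16b-d}\omega^d$ vertices meets all maximum stable sets of level more than $x$. \\

Let $k>x$ be the level of some maximum stable set. Apply Theorem~\ref{COVER} to the family of all sets of level $k$, with $\omega'=\omega/k$. By the inductive hypothesis, each of the resulting sets induces a subgraph with a hitting set of size at most $(\omega/k)^d$. By Lemma~\ref{EXCHANGE}(b), the union of these hitting sets meets every maximum stable set of level $k$, and it has at most $k^{16b-d}\omega^d$ vertices. Summing over the powers of two $k>x$ proves (2). \\

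Suppose first that the hypothesis of Theorem~\ref{HUGE} holds, and let $D,t$ be as in its conclusion. By the inductive hypothesis and Lemma~\ref{EXCHANGE}(b), some set of at most $(\omega-t)^d$ vertices meets all maximum stable sets that are free on $D$. The others have level more than $x=(\omega/t)^{1/(3b)}$, and $x>k_0$ because $t<\kappa\omega$. Since $d\geq22b$ and $t/\omega\leq1/2$, (2) gives
$$\eta(G)\leq(\omega-t)^d+2\left(\frac t\omega\right)^2\omega^d\leq\left(1-\frac t\omega\right)\omega^d+\frac t\omega\,\omega^d=\omega^d.$$

Suppose now that the hypothesis of Theorem~\ref{HUGE} fails. Then in every $k_0^b$-frame, the pieces with clique number at most $(1-\kappa)\omega$ have total weight more than $\alpha(G)/2$. Apply Theorem~\ref{COVER} to the maximum stable sets of level $k_0$, with $\omega'=(1-\kappa)\omega$. As before, these sets are all met by a set of at most
$$k_0^{16b}(1-\kappa)^d\omega^d\leq k_0^{16b}\exp(-k_0^{3b})\,\omega^d\leq\omega^d/2$$
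vertices. By (2) with $x=k_0$, at most $\omega^d/2$ further vertices meet all the remaining maximum stable sets. Hence $\eta(G)\leq\omega^d$, as required.
\end{proof}

The same bound holds for weighted graphs.

\begin{corollary}
Let $G$ be a $P_5$-free graph with positive integer weights on its vertices, and let $d$ be as in Theorem~\ref{MAIN}. Then some set of at most $\omega(G)^d$ vertices meets every stable set of maximum weight.
\end{corollary}

\begin{proof}
Substitute for each vertex a stable set whose size is the weight of that vertex. Apply Theorem~\ref{MAIN} to the resulting graph, and project the hitting set to $G$.
\end{proof}

\end{document}
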